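# Small blocking sets of Q(4,q), q even, and the largest weights of its dual code

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Throughout, $q$ is a power of 2. The quadrangle $Q(4,q)$ is then isomorphic, as well as dual, to the symplectic quadrangle $W(q)$ [PT, 3.2.1]. The points of $W(q)$ are those of $\mathrm{PG}(V)$, $V=\mathbb F_q^4$. Its lines are the *isotropic* lines of a non-degenerate alternating form $\langle\,,\rangle$. The other lines of $\mathrm{PG}(V)$ are called *hyperbolic*.

A point set is a *blocking set*, an *odd set* or an *ovoid* if it meets every isotropic line in at least one point, an odd number of points or exactly one point, respectively. Ovoids have $q^2+1$ points.

Let $\mathcal C^\perp$ be the dual of the binary code spanned by the lines of the quadrangle. Its words are the complements of the odd sets. An odd set of size $q^2+1+r$ gives a word of weight $q^3+q-r$.

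**Previous results.** Eisfeld, Storme, Szőnyi and Sziklai [ESSS] proved that a blocking set of size $q^2+1+r$ contains an ovoid if $r\le\sqrt q$ and $q\ge32$. Pepe, Storme and Van de Voorde [PSV] proved this for $r<(q+4)/6$. They deduced that $\mathcal C^\perp$ has no weight strictly between $q^3+(5q-4)/6$ and $q^3+q$. Their largest example below $q^3+q$ has weight $q^3+2$.

I know of no later improvement of these bounds. The related papers [KM] and [DV] treat odd $q$ and small weights in Hermitian codes, respectively.

**New results.**

**Theorem A.** Every blocking set of $W(q)$ with fewer than $q^2+1+q/2$ points contains an ovoid. This is sharp for $q=4,8,16$.

**Theorem B.** For $q\ge4$, the code $\mathcal C^\perp$ has no weight strictly between $q^3+(q+2)/3$ and $q^3+q$. For $q=4,8,16$ its second largest weight is $66$, $514$, $4102$, respectively.

**Theorem C.** There is an absolute constant $C$ such that every word of $\mathcal C^\perp$ of weight at least $q^3+C$ is one of the following:

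1. the complement of an ovoid, of weight $q^3+q$;
2. for square $q$, the complement of a *Baer set* (Section 2), of weight $q^3+\sqrt q+2$.

Thus the second largest weight is exactly $q^3+\sqrt q+2$ for all large squares $q$, and it is $q^3+O(1)$ for non-squares. I do not compute $C$, and I do not know whether Theorem A is sharp for $q\ge32$.

**Tools.** We use two published results.

**Fact 1** [PSV, Lemma 11]. Let $e$ be a non-negative integer function on the points of $Q(4,q)\subset \mathrm{PG}(4,q)$, with total weight $x(q+1)$ and minimum hyperplane weight $x<q/2$. Then $e$ is a sum of $x$ lines.

**Fact 2** (a special case of [BBBSS], [Ba]). A set of $q$ points of $\mathbb F_q^2$ that contains $0$ and determines at most $q/3$ directions is an additive subgroup.

Weighted ovoids are studied in [BDS]. Lemma 2 is a spatial version of Segre's lemma of tangents, and replaces the planar result [BK] used in [PSV]. Lemma 6 adapts the polynomial method for nuclei [BW]. The Baer sets are related to the maximal arcs of Thas [Th].

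## 2. Two constructions

### Minimal blocking sets of size $q^2+q+1-n$, for $n\in\{2,4,8\}$ and $n\le q/2$

Let $A\le\mathbb F_q$ be an additive subgroup of order $n$. There are additive maps $f_t:A\to\mathbb F_2$, $t\in A$, such that
$$f_t(t+t')\ne f_{t'}(t+t')\qquad(t\ne t').$$
Indeed, embed $A$ additively in $\mathbb F_8$ and put $f_t(\sigma)=\mathrm{tr}(\sigma t^6)$. This works because $\mathrm{tr}(1)=1$ and $\mathrm{tr}(z+z^{-1})=1$ for $z\in\mathbb F_8\setminus\mathbb F_2$.

Use the form $x_0y_2+x_2y_0+x_1y_3+x_3y_1$, and let $\ell_0$ be the line $x_0=x_1=0$. Let $B$ consist of:

- the points of $\ell_0$ other than $(0,0,t,1)$, $t\in A$;
- the points $(1,t,z,u)$, $t\in A$, with $\mathrm{Tr}_{q/2}\big(\sigma(z+tu)+\sigma^2u\big)=f_t(\sigma)$ for all $\sigma\in A$.

Fixing $t$ and $z+tu$ specifies an isotropic line through $(0,0,t,1)$ and leaves $q/n$ solutions $u$. So $B$ has $q^2$ points off $\ell_0$, and it blocks every isotropic line meeting $\ell_0$.

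The other $q^3$ isotropic lines are spanned by $(1,0,\alpha,\beta)$ and $(0,1,\beta,\gamma)$. On such a line the trace equals $\mathrm{Tr}(\sigma\alpha+\sigma^2\beta+\gamma\sigma t(t+\sigma))$, which is unchanged by $t\mapsto t+\sigma$. So the line contains at most one point of $B$. Each point off $\ell_0$ lies on $q$ of these lines, so each line contains exactly one.

Every point of $B$ lies on an isotropic line containing no other point of $B$, so $B$ is minimal. Taking $n=q/2$ proves the sharpness in Theorem A.

### Baer sets

Let $q=s^2$ with $s\ge4$, and let $L$ be a hyperbolic line, so that $V=L\oplus L^\perp$. Let $U\subset L$ be a 2-dimensional $\mathbb F_s$-subspace with $\langle U,U\rangle=\mathbb F_s$.

The form $\mathrm{Tr}_{q/s}\langle\,,\rangle$ makes $L^\perp$ a copy of $W(s)$. Let $O$ be the set of non-zero vectors representing an ovoid of it. The *Baer set* $B$ consists of the points $a+x$ with $a\in U\setminus\{0\}$ and $x\in O$, together with the $q-s$ points of $L$ not represented in $U$. Hence
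$$|B|=q^2+q-s-1.$$

An isotropic line meeting $L$ also meets $L^\perp$. Each $\mathbb F_q$-point of $L^\perp$ is a line of $W(s)$, so such an isotropic line contains $1$ or $s-1$ points of $B$.

Every other isotropic line is the graph of an isometry $g:L\to L^\perp$. Then $gU$ is a line of $W(s)$, so the graph contains exactly one point of $B$.

Thus $B$ is an odd set, and its complement has weight $q^3+\sqrt q+2$.

## 3. Weighted ovoids and reciprocity

A function on points is extended to point sets by summation. The letter $\ell$ always denotes an isotropic line. A *weighted ovoid* is an integer function $w\le1$ with $w(\ell)=1$ for all $\ell$.

**Lemma 1.** Let $B$ be a blocking set of size $q^2+1+r$. Suppose that $r<q/2$, or that $B$ is odd and $r<q$. Then there is an integer function $\psi\ge0$ of total weight $r$ such that $w=1_B-\psi$ is a weighted ovoid. In the second case $\psi$ can be taken even-valued.

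*Proof.* Dually, $B$ is a set of lines covering $Q(4,q)$, and $e(\ell)=|B\cap\ell|-1$ is a function on the points of $Q(4,q)$ of total weight $r(q+1)$.

A hyperplane meets every line, and the quadric, in $1\bmod q$ points. Its weight is therefore $r\bmod q$, hence at least $r$. The average hyperplane weight is less than $r+1$, so the minimum is $r$. Apply Fact 1 to $e$ in the first case and to $e/2$ in the second. ∎

Let $w$ be a weighted ovoid. Its total weight is $q^2+1$. Summing over the isotropic lines through a point $X$, and then over the points $X$ of any line $M$, gives
$$w(X^\perp)=q+1-qw(X),\qquad w(M)+w(M^\perp)=2.\tag{1}$$

We use the following terminology.

- $S=\{P:w(P)=1\}$, and $k(X)=\max(-w(X),0)$.
- There are $m$ *negative* points, and $\rho$ is the total weight of $k$. Thus $|S|=q^2+1+\rho$.
- A line $\ell$ contains $k(\ell)+1$ points of $S$. It is *bad* if it contains a negative point, and *simple* if it contains exactly one.
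- For $P\in S$, $t(P)$ is the number of bad lines through $P$, and $d(P)=k(P^\perp)=|S\cap P^\perp|-1$.
- A point $P\in S$ is *isolated* if $t(P)=0$ and *private* if $t(P)=1$. The set of isolated points is $I$.
- A bad line $\ell$ has $p(\ell)$ private points. It is *clean* if $p(\ell)=k(\ell)+1$.

Two points $P,Q\in S$ are *separated* if $w$ vanishes on $P^\perp\cap Q^\perp$. Then the line $PQ$ is hyperbolic, and by (1) it contains $2+k(PQ)$ points of $S$. A separated pair is *generic* if $k(PQ)=0$. It follows that
$$\#\{Q:\ P,Q\text{ separated but not generic}\}\le m+\rho.\tag{2}$$
If $P$ is not isolated, the bound improves to $m+\rho-2$.

Fix a representing vector for every point. For $P\in S$ put
$$c_P=\prod_{A\notin P^\perp}\langle A,P\rangle^{w(A)},\qquad F_P(Z)=c_P\prod_{A\in P^\perp\setminus\{P\}}\langle A,Z\rangle^{w(A)}.$$
Then $F_P$ is a quotient of two coprime forms of degree $d(P)$ on $V/P$. If $P$ is private on $\ell$, then
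$$\langle P,Z\rangle F_P(Z)=c_PH_\ell(Z),\qquad\text{where } H_\ell(Z)=\prod_{A\in\ell}\langle A,Z\rangle^{w(A)}.\tag{3}$$

**Lemma 2 (reciprocity).** If $P,Q$ is a generic pair, then $F_P(Q)=F_Q(P)$.

*Proof.* By the definitions,
$$\frac{F_P(Q)}{F_Q(P)}=\prod_{A\notin P^\perp\cup Q^\perp}\left(\frac{\langle A,P\rangle}{\langle A,Q\rangle}\right)^{w(A)}.$$
The points $A$ with ratio $\lambda\ne0$ form the plane $(P+\lambda Q)^\perp$ minus the line $(PQ)^\perp$. Since $w(P+\lambda Q)=0$, their total weight is $q+1$ by (1). The product is therefore $\prod_{\lambda\ne0}\lambda^{q+1}=1$. ∎

**Lemma 3.**

(a) If $|I|>2(m+\rho)+2$, then $F_P$ is the same constant for all $P\in I$.

(b) Let $Q\in S$, and let $R\ne F_Q$ be a quotient of forms of degree $j$ on $V/Q$. At most $(d(Q)+j)q$ points $P$ generic with $Q$ satisfy $F_Q(P)=R(P)$.

*Proof.* (a) An isolated point is separated from every other point of $S$. By (2), any two isolated points have a common generic partner in $I$. Apply Lemma 2.

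(b) These points lie on distinct hyperbolic lines through $Q$, and the hyperbolic lines through $Q$ form an affine plane. Clearing denominators gives a non-zero polynomial of degree at most $d(Q)+j$ on that plane. It has at most $(d(Q)+j)q$ zeros. ∎

## 4. Proof of Theorems A and B

**Proposition 4.** A weighted ovoid with $m\ge1$ satisfies $m+\rho\ge q-1$.

*Proof.* Suppose $m+\rho\le q-2$. Put $\varepsilon=\sum_{\ell\text{ bad}}\max(p(\ell)-1,0)$, so that $\varepsilon\le\rho(q+1)$.

Let $b\le m(q+1)$ be the number of bad lines. Then $\sum_Pt(P)=b+\rho(q+1)$, and there are at most $b+\varepsilon$ private points. Hence $2|S\setminus I|\le2b+\rho(q+1)+\varepsilon$, which gives
$$|I|\ge(\rho/2+1)(q+1)+\rho+2-\varepsilon/2.\tag{4}$$
In particular $|I|>q+1$.

*First, $\varepsilon=0$.* Let $Q_1,Q_2$ be private points of a bad line $\ell$. By Lemma 2 and (3), every isolated point generic with both lies in the plane $(c_{Q_2}Q_1+c_{Q_1}Q_2)^\perp$. This plane contains $\ell$. It contains at most $q$ isolated points, since each of its other isotropic lines contains at most one. By (2), $\varepsilon>0$ therefore implies
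$$|I|\le q+2(m+\rho-2).\tag{5}$$

Choose three isolated points spanning a plane $Y^\perp$. The point $Y$ is not negative, so the lines through $Y$ contribute at most $\rho$ to $\varepsilon$. By the previous paragraph, any other bad line has at most one private point generic with all three chosen points. Thus $\varepsilon\le3(m+\rho)+\rho$.

Together with (4) and (5), this gives $\rho(q-5)+14\le7m$. Since $m\le\rho$ and $m\le q/2-1$, this fails for $q=4$, for $q=8$ and for $q\ge16$. So $\varepsilon=0$.

It follows that $m\ge2$, since for $m=1$ all bad lines are clean. By (4), Lemma 3(a) applies. Lemmas 2 and 3(b), with $R$ constant, now give for each $Q\in S\setminus I$
$$d(Q)q\ge|I|-m-\rho>(\rho+1)q/2.$$
So $\delta=\min_{Q\in S\setminus I}d(Q)$ satisfies $2\delta\ge\rho+2$.

Take a negative point $N$ with $j=k(N)\le\rho/2\le\delta-1$, and a simple line $\ell$ through $N$. Each negative point off $\ell$ is orthogonal to exactly one point of $\ell$. Hence
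$$\rho\ge j+(j+1)(\delta-j)=\delta+j(\delta-j)\ge2\delta-1>\rho,$$
a contradiction. ∎

*Proof of Theorem A.* For $r<q/2$, the weighted ovoid of Lemma 1 has $m+\rho\le2r\le q-2$. So $m=0$, and $S\subseteq B$ is an ovoid. ∎

*Proof of Theorem B.* Let $B$ be odd with $0<r<q$. Since $\psi$ is even-valued, $r$ is even and $1\le m\le r/2$. Hence $q-1\le m+\rho\le3r/2$, which is the stated gap. For $q=4,8,16$ we get $r\ge2,6,10$. These values are attained by the words of weight $q^3+2$ in [PSV] for $q=4,8$, and by a Baer set for $q=16$. ∎

## 5. Isolated points or rich points

The rest of the paper proves Theorem C. Let $B$ be an odd set of size $q^2+1+r$ with $0<r\le q-C$, and take $w$ and the even function $\psi$ from Lemma 1. Then
$$\psi(N)=2\lceil k(N)/2\rceil,\qquad m+\rho<2q.$$
We choose a large constant $K$, and then $C$ large in terms of $K$. Note that $q>C$. Constants in $O(\cdot)$ are independent of $K$ and $C$.

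For a negative point $N$ and a hyperbolic line $M\ni N$, put $u_N(M)=w(M\setminus\{N\})$. Let $\nu(N)$ be the largest of $1,2,4$ that divides all these numbers.

**Lemma 5.**

(a) Let $\ell$ be a bad line with a private point. Let $P\in S\cap\ell$, and let $N\in P^\perp\setminus\ell$ be negative. Then $t(P)\ge k(N)+2$. If $k(N)$ is even, then $\nu(N)=1$.

(b) If $N$ is negative, $P\in S\cap N^\perp$ and $t(P)=2$, then $\nu(N)=1$.

(c) If $N_1\perp N_2$ are distinct negative points with $\nu=4$, then $k(N_1)+k(N_2)\equiv2\pmod4$.

*Proof.* (a) Let $Q$ be private on $\ell$. The support of $w$ meets $(QN)^\perp$ only in $P$. So $w(QN)=1$ by (1), that is, $u_N(QN)=k(N)+1$. The line $QN$ therefore contains at least $k(N)+2$ support points, and these lie on distinct bad lines through $P$.

(b) Take $A\in S\setminus\{P\}$ on the bad line through $P$ other than $PN$. Then $u_N(NA)=1$.

(c) Take a hyperbolic line $M$ with $N_1\in M\subset N_2^\perp$. By (1), $u_{N_1}(M)+u_{N_2}(M^\perp)=2+k(N_1)+k(N_2)$. ∎

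**Lemma 6.** If $\nu(N)=1$, then $\sum_{\ell\ni N}p(\ell)\le q-1$. If $\nu(N)=2$, there are integers $o(\ell)\ge p(\ell)$, all of the same parity, with $\sum_{\ell\ni N}o(\ell)\le2(q-1)$.

*Proof.* Put $n=k(N)+2$. On the plane $N^\perp$ let $v=w$, except that $v(N)=1$. In this plane, lines through $N$ have $v$-weight $n$, and each other line $M^\perp$ has $v$-weight $n-u_N(M)$. The total $v$-weight is $n+q(n-1)$.

Define forms $\sigma_i$ of degree $i(q-1)$ on $V/N$ by
$$\prod_{A\in N^\perp}\big(1+y\langle A,Z\rangle^{q-1}\big)^{v(A)}\equiv1+\sigma_1y+\sigma_2y^2+\sigma_3y^3\pmod{y^4}.$$
Only $v\bmod4$ matters, so these are the elementary symmetric functions of a multiset of forms. At a point $Z$ with $NZ$ hyperbolic, the product is $(1+y)^{u_N(NZ)}$ modulo $y^4$. Hence $\sigma_{\nu(N)}\ne0$ when $\nu(N)\le2$.

For a point $X\in N^\perp$, restrict $Z$ to $X^\perp/N$. The product becomes
$$\prod_M\big(1+y\lambda_M^{q-1}\big)^{v(M)-v(X)}.$$
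Here $M$ runs over the lines of $N^\perp$ through $X$, and $\lambda_M$ runs over the $q+1$ non-proportional linear forms in two variables.

The monic polynomial whose roots are all linear forms in two variables is $\mathbb F_q$-linearised. This gives $\prod_M(1+y\lambda_M^{q-1})\equiv1\pmod{y^q}$.

If $X$ is private, every line of $N^\perp$ through $X$ has $v$-weight $n$. So $\langle X,Z\rangle$ divides $\sigma_1$ and $\sigma_2$. This proves the first assertion.

Now let $\nu(N)=2$. For every $X$ the exponents have equal parity, so the restricted product is a square modulo $y^4$. Thus $\sigma_1$ and $\sigma_3$ are divisible by $q^2+q+1$ distinct linear forms, and so they vanish.

Let $\mathcal D=\sum Z_i^q\,\partial/\partial Z_i$. For a linear form $\lambda$ over $\mathbb F_q$ we have $\mathcal D(\lambda^{q-1})=(\lambda^{q-1})^2$. Therefore $\mathcal D\sigma_2=\sigma_1\sigma_2+\sigma_3=0$.

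Remove the largest power of $\langle N,Z\rangle$ from $\sigma_2$, and restrict to $N^\perp/N$. We obtain a non-zero binary form $f(z_1,z_2)$ with $\mathcal Df=0$ and $\deg f\le2(q-1)$. Its order $o(\ell)$ at the point $\ell/N$ is at least $p(\ell)$.

If $\deg f$ is even, Euler's identity and $\mathcal Df=0$ force both partial derivatives to vanish, so $f$ is a square. If $\deg f$ is odd, the same argument applies to $(z_1^qz_2+z_1z_2^q)f$. In either case all $o(\ell)$ have the same parity. ∎

Call a negative point $N$ *rich* if $k(N)$ is even, $\nu(N)=4$, and $N$ lies on more than $q/12$ clean simple lines.

**Proposition 7.** $\ |I|/(q+1)+\#\{\text{rich points}\}\ge q-r-1$.

*Proof.* Classify the negative points as follows.

- Type 0: $k$ is odd.
- Type 2: $k=2$ and $\nu=2$.
- Type 3: $k$ is even and $\nu=4$.
- Type 1: all others.

Call a bad line *special* if it contains a point of type 2 or 3.

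*Charges.* Each $P\in S\setminus I$ distributes a total charge $1$ among its $t=t(P)$ bad lines. It does so equally, with one exception. If $P$ is non-private and lies on a special line $\ell$ with $p(\ell)>0$, it gives $-1/2$ to $\ell$ and $3/(2t-2)$ to each of its other bad lines.

In the exceptional case, Lemma 5(a) shows that those other lines are not special. It also shows that $t\ge3$, and that $t\ge4$ unless all their negative points have type 0.

Let $g(\ell)$ be the charge received by $\ell$ minus $\psi(\ell)$, and write $p=p(\ell)$. We have the following bounds.

- If all negative points of $\ell$ have type 0, then $g\le0$.
- Otherwise each non-private point gives at most $1/2$, so $g\le(p+1-k(\ell))/2$.
- If $\ell$ is special and $p=0$, each point gives at most $1/3$ by Lemma 5(b). So $g\le(1-2k(\ell))/3\le-k(\ell)/2$.
- If $\ell$ is special and $1\le p\le k(\ell)$, then $g\le p-k(\ell)-1/2$.
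- If $\ell$ is clean, then $g\le1$, and $g\le0$ if $\ell$ has a point of type 0.

*Budgets.* For a negative point $N\in\ell$ define $b(N,\ell)$ by the following table.

| Type of $N$ | $b(N,\ell)$ |
|---|---|
| 0 | $0$ |
| 1 | $(p+1-k(N))/2$ |
| 2 | $-1$, $0$, $1$ for $p\le1$, $p=2$, $p\ge3$, respectively |
| 3, with $\ell$ simple | $1$ if $\ell$ is clean, and $-1/2$ otherwise |
| 3, with $\ell$ not simple | $1$ if another point of $\ell$ has $k\ge4$, and $0$ otherwise |

We check that $g(\ell)\le\sum_{N\in\ell}b(N,\ell)$. This is clear if only type 0 occurs. Since always $b(N,\ell)\ge-k(N)/2$, it also holds if type 1 occurs, or if $\ell$ is special with $p\le1$.

The remaining lines are special, have no point of type 1, and have $p\ge2$. If such a line is not clean, then $g\le-1/2\le\sum b$. If it is clean, all its budgets are non-negative, and we may assume that type 0 is absent. Then some budget equals 1. When the line has several negative points, all of type 3, this follows from Lemma 5(c).

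Next we sum the budgets over the lines through a fixed $N$.

For type 1, the sum is negative by Lemma 6.

For type 2, we have $b\le(o(\ell)-2)/2$ if the $o(\ell)$ are even, and $b\le o(\ell)-2$ if they are odd. Again the sum is negative.

For type 3, let $x$ count the clean simple lines through $N$. Let $z$ and $z'$ count the non-simple lines with budgets $1$ and $0$. Since $4z+2z'\le r<q$, the sum is
$$\tfrac12(3x+3z+z'-q-1)\le\tfrac12(3x-q/4).$$
This is non-positive unless $N$ is rich, and the sum never exceeds $q+1$.

Hence $|S|-|I|-r(q+1)=\sum_\ell g(\ell)\le(q+1)\,\#\{\text{rich points}\}$. Since $|S|\ge q^2-1$, the proposition follows. ∎

## 6. Many points have an explicit function $F_P$

Given a hyperbolic line $L$, write each vector as $P=P'+P''$ with $P'\in L$ and $P''\in L^\perp$. Given also an even $k\ge2$ and $\gamma\in\mathbb F_q^*$, call $P\in S\setminus(L\cup L^\perp)$ *tame* if
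$$F_P(Z)=\gamma\,G\!\left(\frac{\langle P'',Z\rangle}{\langle P',Z\rangle}\right),\qquad G(z)=1+z+\dots+z^k.\tag{6}$$
Comparing factors shows that the support of $w$ in $P^\perp$ then consists of $P'$, with weight $-k$, and the $k+1$ points $P'+\zeta P''$ with $\zeta^{k+1}=1$. In particular $P$ is private.

For $k=0$, *tame* means isolated with $F_P=\gamma$.

**Proposition 8.** For some choice of these parameters there are at least $K(k+1)q$ tame points.

*Proof.* If $|I|\ge Kq$, take $k=0$ and use Lemma 3(a). In this case all isolated points are tame.

Otherwise Proposition 7 gives at least $C-1-K$ rich points. Discard those with $k(N)\ge q/100$, of which there are at most 100. Keep the larger residue class of $k(N)$ modulo 4. Let $R$ be the number of points kept. By Lemma 5(c) they are pairwise non-orthogonal. For each of them choose a *family* of $n_0=\lceil q/12\rceil$ clean simple lines through it.

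*Compatible lines.* Let $\ell,\ell'$ belong to different families. All pairs $P\in S\cap\ell$, $Q\in S\cap\ell'$ are separated. Call $\ell,\ell'$ *compatible* if $F_P(Q)=F_Q(P)$ for all these pairs.

By (3) this equation reads $H_\ell(Q)/c_Q=H_{\ell'}(P)/c_P$, where each side depends on only one of the two points. So if it fails at all, it fails for at least $\min(k(\ell),k(\ell'))+1$ pairs. By (2) and Lemma 2, each $\ell$ is therefore incompatible with at most $2q$ lines $\ell'$ having $k(\ell')\ge k(\ell)$.

There are thus at most $24Rn_0^2$ incompatible pairs of lines. At most $2400R$ pairs of families have more than $n_0^2/100$ incompatible pairs between them. For large $C$, Turán's theorem gives $20K$ families, any two of which have at most $n_0^2/100$ incompatible pairs.

*Two families.* Fix two of these families, through $N_1$ and $N_2$. Scale so that $\langle N_1,N_2\rangle=1$, and put $L=N_1N_2$ and $k_i=k(N_i)$.

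Write their lines as $\ell=N_1x$ and $\ell'=N_2y$, with fixed vectors $x,y\in L^\perp$, and put $\xi=\langle x,y\rangle$. Call a line *typical* if it is compatible with at least 90% of the other family. At least 90% of each family is typical.

Call $\ell,\ell'$ *linked* if they are typical and compatible and $\xi\ne0$. Two typical lines of one family have at least $0.7n_0-2>q/100+1$ common linked partners. This has the following consequence, which also holds with the families exchanged.

> $(*)$ If $1\le e\le q/100+1$ and $\alpha(\ell)=\beta(\ell')\xi^e$ for all linked pairs, then $\alpha$ vanishes on all typical lines.

Indeed, suppose $\alpha(\ell_1)\ne0$, and take another typical line $\ell_2$. Then $(\langle x_2,y\rangle/\langle x_1,y\rangle)^e$ is constant on their common partners. Distinct partners give distinct ratios, so there are at most $e$ partners, a contradiction.

The points of $S$ on $\ell$ and $\ell'$ have the form $P_i=N_1+a_ix$ and $Q_j=N_2+b_jy$, with $a_i,b_j\ne0$. Put
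$$f(z)=\prod_i(1+a_iz),\quad \tilde f(z)=\prod_j(1+b_jz),\quad \gamma_i=F_{P_i}(N_2),\quad \tilde\gamma_j=F_{Q_j}(N_1).$$
Compatibility says that
$$\gamma_i\prod_{i'\ne i}(1+a_{i'}b_j\xi)=\tilde\gamma_j\prod_{j'\ne j}(1+a_ib_{j'}\xi).\tag{7}$$
Equivalently,
$$\gamma_if(b_j\xi)=\tilde\gamma_j\tilde f(a_i\xi)\ne0.\tag{8}$$

Suppose $k_1<k_2$. The polynomial $f(\xi z)$ has degree at most $k_2$ and constant term 1. By (8) its values at the $b_j$ are proportional to the $\tilde\gamma_j$, so it is determined by $\ell'$. Its non-zero leading coefficient $(\prod a_i)\xi^{k_1+1}$ then contradicts $(*)$. By symmetry, $k_1=k_2=:k$.

View the left side of (7) as a polynomial of degree $k$ in $b_j$, and interpolate its value at $0$. This gives $\gamma_i=\phi(a_i\xi)$, where $\phi$ has degree at most $k$ and depends only on $\ell'$. So $\phi(\xi z)$ is the polynomial interpolating the $\gamma_i$ at the $a_i$, which depends only on $\ell$. By $(*)$ it is constant. Thus $\gamma_i$ is independent of $i$, and likewise $\tilde\gamma_j$ is independent of $j$.

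Now (8) shows that
$$f(\xi z)=\text{const}+\Big(\prod_i a_i\Big)\xi^{k+1}\prod_j(z+b_j).$$
For $1\le e\le k$, compare coefficients of $z^e$, divide by $\xi^e\prod a_i$, and apply $(*)$. All these coefficients of $f$ vanish. Hence $f(z)=1+(a_iz)^{k+1}$ for every $i$, and similarly for $\tilde f$.

Equation (8) now gives $\gamma_i=\tilde\gamma_j$. So all typical lines share one value $\gamma$, and (6) holds for all their points in $S$.

*All families.* Keep $N_1$ fixed and vary $N_2$. For typical $\ell$, the centroid of the points $x+a_i^{-1}N_1$ on the affine line $\ell\setminus\{N_1\}$ is $x$, because $k+1$ is odd and $\sum a_i^{-1}=0$.

So $L^\perp$ contains the centroids of at least 90% of the lines of the first family. Hence $L$ does not depend on $N_2$. Neither do $k=k(N_1)$ and $\gamma$, which is the value of $F_P$ on $L$ for $P\in S$ on a typical line.

We obtain at least $20K\cdot0.9n_0(k+1)\ge K(k+1)q$ tame points. ∎

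## 7. Elimination of the remaining points

Let $T$ be the set of tame points, and put $\kappa=k+1$. Since $K\kappa q\le|T|\le2q^2$, we have $\kappa\le2q/K$.

If $k>0$, let $\mathcal N_0=\{P':P\in T\}\subset L$. Each point of $\mathcal N_0$ accounts for at most $\kappa(q+1)$ tame points, so $|\mathcal N_0|\ge K/2$. Define the set of *wild* points by
$$J=S\setminus\big(T\cup L^\perp\cup(I\cap L)\big).$$
If $k=0$, put $\mathcal N_0=\emptyset$ and $J=S\setminus I$.

**Proposition 9.** There are no wild points.

*Proof.* Suppose $J\ne\emptyset$, and put $\delta=\min_{Q\in J}d(Q)$. A wild point is orthogonal to at most one point of $\mathcal N_0$. Therefore
$$q-\delta\ge C+k|\mathcal N_0|-k\ge(K/3-1)\kappa.\tag{9}$$

*Step 1: a wild or private point $Q$ is separated from all but $O(\kappa q)$ tame points.*

This is clear for $k=0$. Let $k>0$, so that $Q\notin L^\perp$. If a tame point $P$ is not separated from $Q$, then $Q$ is orthogonal to a support point $A$ on the line $P'P''$.

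If $A=P'$, then $A$ is the unique point of $L\cap Q^\perp$, which leaves at most $\kappa(q+1)$ choices for $P$. Otherwise $A$ is one of the at most $q$ points of $S\cap Q^\perp$. Each of these determines the line $P'P''=A'A''$, and so leaves at most $\kappa$ choices.

*Step 2: wild points have large $d$.*

Let $Q$ be wild. For tame $P$ generic with $Q$, Lemma 2 and (6) give
$$F_Q(P)=\gamma\,G\big(\langle Q'',P\rangle/\langle Q',P\rangle\big),$$
where the right side means $\gamma$ if $k=0$. The right side is a quotient of forms of degree $k$ on $V/Q$. It differs from $F_Q$ because $Q$ is wild.

Step 1, (2) and Lemma 3(b) yield $\delta\ge|T|/q-O(\kappa)$. In particular $\delta\ge K\kappa/2$. Since $|T|+|J|\ge q^2-O(q)$, we also get
$$q\le\delta+|J|/q+O(\kappa).\tag{10}$$

*Step 3: every bad line has $p(\ell)<2\kappa$.*

Suppose $Q_1,\dots,Q_{2\kappa}$ are private on $\ell$. They are all separated from the same tame points. By Step 1 and (2), all but $O(\kappa q)$ tame points $P$ are generic with every $Q_i$. For these $P$, Lemma 2 and (3) give
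$$\langle P,Q_i\rangle F_P(Q_i)=c_{Q_i}H_\ell(P).$$

The restrictions to $\ell$ of the functions $\langle P,Z\rangle F_P(Z)$ are quotients of forms of degrees $k+1$ and $k$. They are proportional at $2k+2$ points, so they are proportional.

Each restriction vanishes at $X=P^\perp\cap\ell$. This remains true if $k>0$ and $\langle P',X\rangle=0$, since (6) then makes $F_P$ constant on $\ell$. Also $w(X)=0$ by separation.

So these $P$ lie in at most $\kappa$ planes $X^\perp$ with $w(X)=0$. By (1), each such plane has at most $2q$ points of $S$. Hence $|T|=O(\kappa q)$, a contradiction for large $K$.

*Step 4: $\delta\ge q/5$.*

For a bad line $\ell$ consider $\sum_{Q\in J\cap\ell}1/t(Q)$. If $\ell$ has no private wild point, this sum is at most $(k(\ell)+1)/2\le\frac34\psi(\ell)$. Otherwise $k(\ell)\ge\delta\ge K\kappa/2$, and by Step 3 the sum is at most $(k(\ell)+1)/2+\kappa\le\frac34\psi(\ell)$.

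Thus $|J|\le\frac34r(q+1)$. Now (10) gives $\delta\ge q/4-O(\kappa)\ge q/5$.

*Step 5: the contradiction.*

Let $N\notin\mathcal N_0$ be negative, with $j=k(N)$. A simple line through $N$ has at least $j$ wild points, so $j(\delta-j)\le\rho<q$. Hence $N$ is either *light*, with $j\le5$, or *heavy*, with $j>\delta-6$. Let $h\le5$ be the number of heavy points.

A wild point orthogonal to no heavy point is orthogonal to at least $(\delta-k)/5\ge q/30$ light points. Each light point is orthogonal to $O(q)$ points of $S$. So there are $O(q)$ such wild points.

There are $O(q)$ points orthogonal to two heavy points. By Step 3, there are $O(\kappa q)$ private points orthogonal to a heavy point.

Every remaining wild point is orthogonal to a heavy point, and also lies on a bad line $\ell$ without heavy points. Such a line contains at most
$$\min(h,k(\ell)+1)\le\tfrac12\min(h,3)\,\psi(\ell)$$
of them. The sum of $\psi(\ell)$ over these lines is at most $(r-h(\delta-6))(q+1)$. So (10) becomes
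$$q\le\delta+\tfrac12\min(h,3)(q-h\delta)+O(\kappa).$$

For $h\le1$ this gives $q-\delta=O(\kappa)$, contradicting (9). For $h=2$ it gives $\delta=O(\kappa)$, and for $h\ge3$ it gives $7\delta\le q+O(\kappa)$. Both contradict $\delta\ge q/5$ for large $K$. ∎

## 8. End of the proof of Theorem C

If $k=0$, Proposition 9 says that there are no bad lines, contrary to $r>0$. So $k\ge2$.

Every bad line has at least two points of $S$, at most one of which is on $L^\perp$. It therefore contains a tame point. This has three consequences.

- All negative points lie on $L$ and have weight $-k$.
- The function $w$ vanishes on $L^\perp$, since every point of $L^\perp$ is $P''$ for some tame $P$.
- We have $B=S$, since $k$ is even.

The points of $S$ off $L$ are tame, and those on $L$ are isolated. By (1), $w(L)=2$, so $q^2+1=2+m\kappa(q+1)$. Hence $m\kappa=q-1$ and $|S\cap L|=2+mk=q+1-m$. Thus every point of $L$ is negative or isolated.

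For each non-zero vector $x\in L^\perp$ put
$$U_x=\{0\}\cup\{a\in L:\ a+x\text{ represents a point of }S\}.$$
Then $|U_x|=1+m\kappa=q$ and $U_{\lambda x}=\lambda U_x$.

*Each $U_x$ is linear over a subfield.* Suppose $U_x$ determined the direction of an isolated point $A\in L$. Then some line $M\ne L$ through $A$ would contain three points of $S$. Neither $M$ nor $M^\perp\subset A^\perp$ has a negative point, which contradicts (1).

So $U_x$ determines at most $m\le q/3$ directions, and it is an additive group by Fact 2. It meets each negative point, viewed as a 1-space, in a multiple of $\{0\}\cup\{\zeta:\zeta^\kappa=1\}$. This set is therefore a subfield $\mathbb F_s$, with $s=k+2$.

Write $q=s^n$. Then $n\ge2$, because $m>1$. Each $U_x$ is an $n$-dimensional $\mathbb F_s$-space meeting every point of $L$ in dimension at most 1.

*We have $n=2$.* Suppose $n\ge3$. Take pairwise independent $x_1,x_2,x_3\in L^\perp$ with sum zero. The additive group
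$$\Gamma=\{(a_1,a_2)\in U_{x_1}\times U_{x_2}:a_1+a_2\in U_{x_3}\}$$
has at least $q$ elements.

If $(a_1,a_2)\in\Gamma$ were independent, we would get three points of $S$ on a line $M$ skew to $L$ and $L^\perp$. Then $M^\perp$ is also skew to $L$, which contradicts (1).

So the quadratic form $\langle a_1,a_2\rangle$ vanishes on $\Gamma$, and hence on its $\mathbb F_q$-span. Thus $\Gamma$ lies in a maximal singular subspace. Such a subspace is either $A\times A$ for a point $A\in L$, or $\{(\lambda_1a,\lambda_2a):a\in L\}$.

The first option gives $|\Gamma|\le s^2<q$. In the second, at least two of $\lambda_1,\lambda_2,\lambda_1+\lambda_2$ are non-zero, so two of the $U_{x_i}$ are scalar multiples of each other. After rescaling, $U_x=U_y=:U$ for some independent $x,y$.

Private points on different bad lines are not orthogonal. Hence, whenever $x,y$ are independent and $U_x=U_y=U$,
$$\langle x,y\rangle\ne\langle a,b\rangle\quad\text{for all }a,b\in U.\tag{11}$$

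For non-zero $a\in U$, the set $\langle a,U\rangle$ is therefore an $\mathbb F_s$-hyperplane of $\mathbb F_q$ avoiding $\langle x,y\rangle$. So for every non-zero $\mathbb F_s$-linear functional $\lambda$ on $\mathbb F_q$ that kills $\langle x,y\rangle$, the alternating form $\lambda\langle\,,\rangle$ on $U$ is non-degenerate.

Thus $n$ is even, and the Pfaffian is a form of degree $n/2$ in the $n-1$ coordinates of $\lambda$ with no non-trivial zero. The Chevalley–Warning theorem gives $n-1\le n/2$, a contradiction.

*The set $B$ is a Baer set.* We now have $q=s^2$. The $U_x$ are 2-dimensional $\mathbb F_s$-spaces representing the same $s+1$ points of $L$.

Any two of them are proportional. Indeed, scale them to share a vector $a\ne0$, and take two further negative points $N_2,N_3$. Both spaces contain the unique vector $b\in N_2$ with $a+b\in N_3$.

Choose a common multiple $U$ with $\langle U,U\rangle=\mathbb F_s$, and put $O=\{x:U_x=U\}$. This set consists of one $\mathbb F_s$-point in each of the $s^2+1$ points of $L^\perp$. By (11), $\mathrm{Tr}_{q/s}\langle x,y\rangle\ne0$ for independent $x,y\in O$. So $O$ is an ovoid of $W(s)$, and $B$ is the corresponding Baer set. This proves Theorem C. ∎
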